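# Train tracks on graphs of groups: a short proof and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lyman's thesis asserts that an automorphism realized on a splitting with finitely generated edge groups is realized by an irreducible train track map. The published version adds hypotheses. We give a short, elementary proof under a weaker form of the first of them. We also show that the statement in the thesis is false without some added hypothesis.

## 1. Introduction

A *$G$-tree* is a simplicial tree on which $G$ acts without inversions, with finitely many orbits of edges and no global fixed point. These are the Bass–Serre trees of the nontrivial finite splittings of $G$. A $G$-tree is *minimal* if it has no proper invariant subtree.

Let $\Phi\in\operatorname{Aut}(G)$. A *$\Phi$-map* on $T$ is a map $f\colon T\to T$ with $f(gx)=\Phi(g)f(x)$ that sends vertices to vertices and each edge linearly onto a geodesic or a point. Let $e_1,\dots,e_n$ represent the edge orbits. The *transition matrix* $M(f)$ has as its $(i,j)$ entry the number of translates of $e_j$ in $f(e_i)$. We write $\lambda(f)$ for its spectral radius.

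The map $f$ is *irreducible* if for all $i,j$ some positive power of $M(f)$ has positive $(i,j)$ entry. It is a *train track map* if every iterate is injective on every edge. The existence of such maps depends only on the outer class of $\Phi$, since we may compose $f$ with an element of $G$.

In this language the main theorem of the thesis [L1, Theorem 3.2.1] reads as follows.

> **Claim.** Let $G$ be finitely generated. If a $G$-tree with finitely generated edge stabilizers carries a $\Phi$-map collapsing no edge, then some $G$-tree with finitely generated edge stabilizers carries an irreducible train track $\Phi$-map.

**The Claim cannot be proved as stated, because it is false** (Theorem B). We prove it with one added hypothesis.

**Theorem A.** *Let $G$ be any group, and let $T$ be a $G$-tree carrying a $\Phi$-map. Assume:*

> (H) *No positive power of $\Phi$ maps an edge stabilizer of $T$ properly into a conjugate of itself.*

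*Then some minimal $G$-tree $T'$ carries an irreducible train track $\Phi$-map. Every edge stabilizer of $T'$ is an edge stabilizer of $T$, and every vertex stabilizer of $T$ fixes a point of $T'$.*

**Theorem B.** *There are a finitely generated group $G$, an automorphism $\Phi$, and a $G$-tree with finitely generated vertex and edge stabilizers carrying both a $\Phi$-map and a $\Phi^{-1}$-map that collapse no edge, such that no $G$-tree carries an irreducible train track $\Phi$-map.*

Hypothesis (H) holds for finite edge groups. It also holds for virtually cyclic edge groups in a hyperbolic group, the case used in [L1] for Paulin's question. Indeed, a two-ended subgroup has finite index in a unique maximal two-ended subgroup, and automorphisms preserve this index.

### Previous results

Train tracks for free groups are due to Bestvina and Handel [BH]. Bestvina [B] gave a second proof using the Lipschitz metric on Outer space. For free products and certain finite edge groups, see [CT, Sy, FM]. Meinert [M] treated irreducible automorphisms of deformation spaces with finitely many orbits of simplices.

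In the published version of the thesis, Lyman [L2] notes that the argument needs further assumptions, because valence-two vertices might proliferate and prevent it from terminating. She asks for an example where this happens. She constructs relative train tracks under either of two hypotheses. The first requires finitely generated edge groups in a reduced splitting, together with the condition in (H) for every subgroup lying between two edge stabilizers. The second concerns locally finite trees. We do not treat relative train tracks or the second hypothesis.

### What is new

Theorem B is new, as is the proof of Theorem A. We keep the plan of [BH]: lower $\lambda$ while bounding the number of edges. As in [B], intermediate maps need not send vertices to vertices. The new tool is Lemma 1, which restores that property by averaging, without raising the spectral radius.

With this lemma, a valence-two vertex can simply be erased, and $\lambda$ is lowered by one explicit quotient. We do not need the valence-two homotopies, pretrivial forests, subdivisions along orbits or inductive sequence of folds of [BH, L1, L2]. Nor do we need the space of trees, optimal maps, tension graphs or compactness argument of [B, M].

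The only outside input to Theorem A is Perron–Frobenius theory [Se]. For nonnegative square matrices, with $\rho$ denoting spectral radius:

* **(P1)** If $Ax\le rx$ or $xA\le rx$ for a positive vector $x$, then $\rho(A)\le r$. Passing to a principal submatrix does not increase $\rho$.
* **(P2)** If $A$ is irreducible, it has a positive eigenvector with eigenvalue $\rho(A)$, and $\rho(B)<\rho(A)$ whenever $0\le B\le A$ and $B\ne A$.

The averaging is a one-dimensional relative of the Federer–Fleming projection, and the quotient resembles Skora's folding construction. The power series in Section 3 is in the spirit of Milnor–Thurston kneading theory and of the transcendental dynamical degrees of Bell, Diller and Jonsson.

## 2. Proof of Theorem A

If $f$ is irreducible, (P2) gives invariant edge lengths for which $f$ stretches every edge by exactly $\lambda(f)$. We call this an *eigenmetric*.

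### Rounding

Give a $G$-tree $T$ invariant edge lengths $\ell_1,\dots,\ell_n>0$. Let $h$ be a $\Phi$-equivariant map from the vertices of $T$ to arbitrary points of $T$. Let $\sigma_i$ be the geodesic between the $h$-images of the endpoints of $e_i$, and put
$$A(h)_{ij}=\operatorname{length}(\sigma_i\cap Ge_j)/\ell_j .$$

**Lemma 1.** *There is a $\Phi$-map $f$ on $T$ with $\lambda(f)\le\rho(A(h))$.*

*Proof.* Write $A=A(h)$ and fix $r>\rho(A)$. The positive row vector $\mu=(1,\dots,1)\sum_{m\ge0}(A/r)^m$ satisfies $\mu A\le r\mu$.

For $p$ in the interior of $e_j$, let $N_i(p)$ be the number of points of $Gp$ on $\sigma_i$. The average of $N_i$ over $e_j$ is $A_{ij}$. So we can choose an interior point $p_j\in e_j$, outside the finitely many orbits in the image of $h$, with
$$\sum_i\mu_iN_i(p_j)\le(\mu A)_j\le r\mu_j .$$

Each component of $T\setminus\bigcup_jGp_j$ contains exactly one vertex. Let $f(v)$ be the vertex in the component of $h(v)$, and extend linearly over edges. Then $M(f)_{ij}=N_i(p_j)$, so $\lambda(f)\le r$ by (P1).

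There are at most two possible values of $f(v)$ for each $v$, and finitely many orbits of vertices. So a single $f$ works for $r$ arbitrarily close to $\rho(A)$. ∎

### Reducing

Call a vertex *redundant* if it has exactly two incident edges and they lie in different orbits. Call $(T,f)$ *lean* if $T$ is minimal without redundant vertices and $f$ is irreducible.

**Lemma 2.** *Any $G$-tree with a $\Phi$-map can be made lean by the operations below, without increasing $\lambda$.*

*Proof.* Each operation lowers the number of edge orbits, so we apply them until none applies.

(a) If $T$ has a proper invariant subtree, restrict $f$ to it and compose with the nearest-point projection. The new matrix is a principal submatrix of $M(f)$.

(b) Suppose $T$ is minimal and $f$ is not irreducible. Since $G$ fixes no point, $f$ is nonconstant and $M(f)\ne0$. So there is a nonempty proper set of edge orbits whose images cross no other orbits. Collapse these edges. The quotient is minimal and is not a point, so it is a $G$-tree. The map $f$ descends, and its matrix is a principal submatrix of $M(f)$.

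(c) Suppose $f$ is irreducible and $v$ is redundant. Give $T$ an eigenmetric and erase the orbit of $v$ from the vertex set. Let $\ell$ be the new length vector, and let $h$ be the restriction of $f$ to the remaining vertices. As $f$ is $\lambda(f)$-Lipschitz, $A(h)\ell\le\lambda(f)\ell$. Apply (P1) and Lemma 1. ∎

### Folding

**Lemma 3.** *Let $f$ be an irreducible $\Phi$-map on $T$ that is not a train track map. Then there are a $G$-tree $S$, an equivariant quotient map $q\colon T\to S$, and a $\Phi$-map $f'$ on $S$ with $\lambda(f')<\lambda(f)$. Moreover:*

1. *$S$ and $T$ have the same elliptic subgroups, $S/G$ and $T/G$ have the same first Betti number, and $G_{q(v)}=G_v$ for every vertex $v$ of $T$.*
2. *If $q(x)=q(y)$ and $x$ is not a vertex, then for some $j\ge0$ we have $f^j(x)=f^j(y)$, and this point is not a vertex.*

*Proof.* Put $\lambda=\lambda(f)$, and take an eigenmetric whose shortest edge has length $1$.

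Some iterate of $f$ identifies the two directions at some non-vertex point. As $f$ is locally injective away from vertices, the forward orbit of that point reaches a vertex. Let $p$ be the last point of the orbit before it first does so, and let $e$ be the edge containing $p$. Then $f(p)$ is an interior vertex of $f(e)$, and some $f^k$ identifies the two directions of $f(e)$ at $f(p)$.

In particular, $p$ is at distance at least $1/\lambda$ from every vertex. Also $\lambda>1$ by (P2), because all row sums of $M(f)$ are at least $1$ and one is at least $2$.

Let $B_j(v)$ be the closed ball of radius $\lambda^{-j}/3$ about a vertex $v$. Declare $x\sim y$ if $x=y$, or if
$$x,y\in B_j(v)\quad\text{and}\quad f^j(x)=f^j(y)\qquad\text{for some vertex }v\text{ and some }1\le j\le k .$$
The map $f^j$ stretches each radius of $B_j(v)$ onto a radius of $B_0(f^jv)$. So $\sim$ is an invariant equivalence relation that glues initial segments of edges at $v$ isometrically, and (2) holds.

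Let $S=T/{\sim}$, with vertices at the images of the vertices of $T$ and of the boundary points of the balls $B_1(v),\dots,B_k(v)$. Each star $B_1(v)$ has become a rooted tree of finite depth with root $q(v)$, and collapsing these rooted trees recovers $T$. Hence $S$ is a $G$-tree and (1) holds.

Since $f(B_j(v))\subset B_{j-1}(fv)$, the map $f$ descends to $\bar f\colon S\to S$. It sends each edge $e_i$ of $S$ to a path traversed at speed $\lambda$. Let $\ell$ be the length vector of $S$. Let $A_{ij}$ be the length this path spends in $Ge_j$, counted with multiplicity and divided by $\ell_j$. Then $A\ell=\lambda\ell$.

The matrix $A$ is irreducible. Indeed, iterating $f$ stretches any arc in an edge of $T$ until its image meets a vertex. It then stretches a subarc ending at that vertex until its image covers an edge. As $f$ is irreducible, a later image covers a translate of any prescribed edge. Applying $q$, some $\bar f^m(e_i)$ with $m\ge1$ covers a translate of $e_j$, so $(A^m)_{ij}>0$.

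The matrix $A(\bar f)$ of Lemma 1 records the tightened paths, so $A(\bar f)\le A$. The point $p$ lies outside the balls $B_1(v)$, so $q(p)$ is interior to an edge of $S$. The image of this edge backtracks at $\bar f(q(p))$, so $A(\bar f)\ne A$. Therefore $\rho(A(\bar f))<\rho(A)\le\lambda$. Apply Lemma 1. ∎

### Termination

Only now do we use (H). By Lemma 2 we may start from a lean pair $(T_1,f_1)$. Let $\mathcal E$ be the set of edge stabilizers of $T_1$. They are all edge stabilizers of $T$. We claim:
$$\text{if }C,D\in\mathcal E,\ m\ge0\text{ and }\Phi^m(C)\le D,\quad\text{then }\Phi^m(C)=D. \tag{$*$}$$
Irreducibility of $f_1$ gives $k\ge1$ and $g\in G$ with $\Phi^k(D)\le gCg^{-1}$. Thus $\Phi^{m+k}(C)\le\Phi^k(D)\le gCg^{-1}$, and (H) forces equality throughout.

Consider a $G$-tree with edge stabilizers in $\mathcal E$. Call a vertex *big* if its stabilizer is not in $\mathcal E$. By $(*)$ with $m=0$, any other vertex has the same stabilizer as each incident edge. Let $\eta$ be the number of orbits of big vertices, let $b$ be the first Betti number of the quotient graph, and put $c=3b+2\eta$.

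*Our operations keep edge stabilizers in $\mathcal E$ and do not increase $c$.* This is clear for (a) and (c).

For (b), consider a collapsed component in the quotient graph. If it contains a cycle, $b$ drops and $\eta$ rises by at most one. If it is a tree containing a big vertex, $\eta$ does not rise. If it is a tree with no big vertex, all its groups coincide, so the new vertex is not big.

For Lemma 3, let $x\in T$ be a non-vertex point and suppose $g$ fixes $q(x)$. By (2), some $\Phi^j(g)$ fixes a non-vertex point $f^j(x)$. The stabilizer of that point is $\Phi^j(G_x)$ by $(*)$, so $g\in G_x$. Thus $G_{q(x)}=G_x\in\mathcal E$, and by (1) the number $c$ is unchanged.

Now alternate Lemmas 3 and 2. If no train track map appears, we obtain infinitely many lean pairs with strictly decreasing $\lambda$ and with $c\le c(T_1)$.

Suppose the quotient graph of one of them has $n>1$ edges, and hence $n+1-b$ vertices. A vertex that is not big has the same valence in the quotient as in the tree, and leanness makes this valence at least $3$. Hence
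$$2n\ge3(n+1-b-\eta)+\eta,\qquad\text{that is,}\qquad n\le c-3 .$$

The characteristic polynomials of the transition matrices are therefore monic integer polynomials of bounded degree, with all roots of modulus at most $\lambda(f_1)$. There are finitely many such polynomials, a contradiction.

Finally, every operation comes with an equivariant map from the old tree to the new one, so elliptic subgroups stay elliptic. This proves Theorem A. ∎

**Remark 1.** Only (b) can change the elliptic subgroups, and for an irreducible automorphism it does not, by definition. So we recover [BH, Theorem 1.7]. Lemmas 1–3 do not use (H), so for irreducible automorphisms the argument also works in any finite-dimensional deformation space, which covers the setting of [M].

**Remark 2.** The definition of realization in [L1] does not require a homotopy equivalence, but our final map is one. Regard it as an equivariant map from $T'$ to $T'$ with the action twisted by $\Phi$. By $(*)$ it preserves edge stabilizers. So after subdivision it factors into finitely many Stallings folds of edges in distinct orbits. A fold lowers $c$ if the two identified vertices lie in one orbit or are both big. Otherwise it changes neither $c$ nor the elliptic subgroups. Since $\Phi(\mathcal E)=\mathcal E$, source and target have the same $c$, and hence the same elliptic subgroups.

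## 3. Proof of Theorem B

We encode an arbitrary sequence $\xi=(\xi_0,\xi_1,\dots)\in\{0,1\}^{\mathbb N}$, not eventually periodic, in the cancellation produced by iterating an automorphism. We will show that any irreducible train track map $f$ for this automorphism satisfies
$$\lambda(f)\ge4\quad\text{and}\quad P_\xi(1/\lambda(f))=0,\qquad\text{where } P_\xi(z)=1-8z-z^2+4\sum_{j\ge0}\xi_jz^{j+2}. \tag{3.1}$$

This suffices. For fixed $z\in(0,1/4]$ the map $\xi\mapsto P_\xi(z)$ is injective. So for all but countably many $\xi$, the series $P_\xi$ has no algebraic zero in $(0,1/4]$. But $\lambda(f)$ is algebraic.

### The vertex group

Let $\Omega=\{0,1\}^{\mathbb N}$, and let the *cone* $[\alpha]$ be the set of sequences with prefix $\alpha$. A homeomorphism is *regular* at a point if near that point it is a prefix replacement $\alpha\omega\mapsto\beta\omega$. Thompson's group $V$ consists of the everywhere regular homeomorphisms of $\Omega$.

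We use two known facts. The group $V$ is finitely generated and simple [CFP]. It has property FA: every action on a tree without inversions fixes a vertex (K. Brown; see [F]).

Put $I=[00]$ and partition it into
$$J_0=[0000],\quad J_1=[0001],\quad J_2=[0010],\quad J_3=[0011].$$
A *swap* exchanges two disjoint cones by prefix replacement and fixes everything else. Let $x$ swap $[00]$ and $[01]$, and let $s$ swap $J_2$ and $J_3$. For $i=0,1,2$, choose $u_i\in V$ mapping $[0]$ onto $J_i$ by prefix replacement.

For $n\ge0$ define
$$g_n=\prod_{m\ge n}(u_{\xi_n}\cdots u_{\xi_{m-1}})\,s\,(u_{\xi_n}\cdots u_{\xi_{m-1}})^{-1}.$$
The factors have disjoint supports shrinking to a point. So $g_n$ is a homeomorphism of order two supported in $I$, and
$$g_n=(u_{\xi_n}g_{n+1}u_{\xi_n}^{-1})\,s, \tag{3.2}$$
where the first factor is supported in $J_{\xi_n}$. The element $g=g_0$ fixes $y=0\,00\xi_0\,00\xi_1\cdots$ and is regular at every other point.

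Let $W$ be the group of homeomorphisms that agree near each point with an element of $\langle V,g\rangle$. It contains every $g_n$ by (3.2). For a clopen set $J\ne\Omega$, let $C(J)$ be its pointwise stabilizer in $W$.

**Lemma 4.**

1. *$W=\langle V,g\rangle$ and $C(J)\cong W$. In particular, these groups are finitely generated.*
2. *If $J,J'$ are disjoint and $J\cup J'\ne\Omega$, then $\langle C(J),C(J')\rangle=W$.*
3. *$W$ has property FA.*

*Proof.* (1) As $y$ is not eventually periodic, an element of $V$ fixing $y$ is the identity near $y$. Consider the germ at a point $z$ of a word in $V$ and $g$. Letters $g$ applied at points other than $y$ can be replaced by elements of $V$. Any two consecutive remaining letters $g$ then cancel. So the germ is either regular or that of $vgh^{-1}$, with $v,h\in V$ and $hy=z$.

By compactness, an element of $W$ therefore has finitely many irregular points. Multiplying on the right by the corresponding $hgh^{-1}$ lowers their number by one. Hence $W=\langle V,g\rangle$. Any everywhere regular homeomorphism $\Omega\setminus J\to\Omega$ conjugates $C(J)$ onto $W$.

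(2) Every swap is a product of swaps of arbitrarily small cones. So the swaps generate a normal subgroup of $V$, and hence all of $V$. A swap of small cones $X,Y$ lies in $C(J)$ or $C(J')$ unless, say, $X\subset J$ and $Y\subset J'$. In that case it equals $(X\,Z)(Y\,Z)(X\,Z)$ for a cone $Z$ outside $J\cup J'$. Thus $\langle C(J),C(J')\rangle$ contains $V$. It also contains a $V$-conjugate of $g$.

(3) Let $W$ act on a tree, and let $V$ fix $p$. The nonempty subtrees $\operatorname{Fix}(hgh^{-1})$, for $h\in V$, are equidistant from $p$. If $hI\cap h'I=\emptyset$, the two involutions commute. Their fixed subtrees then meet, and so have the same nearest point to $p$.

Any two sets $hI$ are joined by a chain of such sets with consecutive terms disjoint: use small disjoint cones in their complements. So all the nearest points coincide. This point is fixed by $V$ and by $g$. ∎

### The automorphism

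Put $C=C(I)$, and let
$$G=W_0*_CW*_CW_1$$
be the amalgam of three copies of $W$ along $C$. Let $\beta_i\colon W\to W_i$ be the identifications, which are the identity on $C$. For $t\in G$, put
$$w(t)=abc,\qquad a=u_0tu_0^{-1},\quad b=u_1\,tgt\,u_1^{-1},\quad c=u_2tu_2^{-1}.$$

Take $t=\beta_1(x)$. Both $t$ and $g$ commute with $C([0])\le C$. Therefore
$$a,\ b,\ c\ \text{ commute with }\ C(J_0),\ C(J_1),\ C(J_2)\ \text{ respectively}. \tag{3.3}$$
In particular, $w(t)$ commutes with $C$. Define $\Phi$ to be the identity on $W$, with
$$\Phi(\beta_0(h))=\beta_1(h),\qquad\Phi(\beta_1(h))=w(t)\,\beta_0(h)\,w(t)^{-1}.$$

This exchanges $W_0$ and $W_1$, and then conjugates $W_0$ by an element of $\langle W,W_1\rangle$ centralizing $C$. So it is an automorphism. It permutes the conjugacy classes of the three vertex groups. The Bass–Serre tree therefore carries a $\Phi$-map and a $\Phi^{-1}$-map that permute the three vertex orbits, and so collapse no edge.

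For $k\ge0$ put $W_k=\Phi^k(W_0)$ and $t_k=\Phi^k(\beta_0(x))$. Whenever $k\ge1$ is fixed, we write $t=t_k$ and $w=w(t_k)=abc$. The elements $t,a,b,c$ are involutions, (3.3) holds, and
$$G=\langle W,W_{k-1},W_k\rangle,\qquad W_{k+1}=wW_{k-1}w^{-1},\qquad W_k=\langle C,tCt\rangle. \tag{3.4}$$
The last equality is Lemma 4(2) for $[00]$ and $[01]$.

### Proof of (3.1)

Suppose a $G$-tree carries an irreducible train track $\Phi$-map $f$. Give it an eigenmetric and put $\lambda=\lambda(f)$. By Lemma 4(3), the subtrees $F=\operatorname{Fix}(W)$ and $F_k=\operatorname{Fix}(W_k)$ are nonempty. Let $L_k=d(F,F_k)$. Since $f(F)\subset F$ and $f(F_k)\subset F_{k+1}$,
$$L_{k+1}\le\lambda L_k. \tag{3.5}$$
The *bridge* between two disjoint subtrees is the shortest segment joining them. Below, "fixes" always means pointwise.

**Step 1: every $L_k$ is positive.**

First we show that $\langle W,wWw^{-1}\rangle$ contains $W_k$. By (3.3), it contains
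$$aC(J_0)a=C(J_0)\qquad\text{and}\qquad aC(J_1\cup J_2)a=wC(J_1\cup J_2)w^{-1}.$$
So it contains $aWa$ by Lemma 4(2), hence $tWt$, and hence $W_k$ by (3.4).

Suppose $L_{k-1}=0$. By (3.5), $F$ meets each of $F_{k-1}$, $F_k$ and $F_{k+1}$. The subtree $Q=F\cap F_k$ is disjoint from $F_{k-1}$, because $G$ fixes no point. The bridge $\sigma$ from $Q$ to $F_{k-1}$ lies in $F$.

As $w$ fixes $Q$, the segment $w\sigma$ is the bridge from $Q$ to $F_{k+1}$, so it too lies in $F$. Thus $W$ and $wWw^{-1}$ both fix $w\sigma$. Then so does $W_k$, which gives $w\sigma\subset Q$, a contradiction.

Write $\gamma_k=[p_k,q_k]$ for the bridge from $F$ to $F_k$. It is fixed by $C$.

**Step 2: the geodesic from $p_k$ to $wp_k$.**

Put $p=p_k$. An edge common to $\gamma_k$ and $t\gamma_k$ would be fixed by $\langle C,tCt\rangle=W_k$, which is impossible. So $[p,tp]=\gamma_k\cup t\gamma_k$. Consequently $[p,ap]$ and $[p,cp]$ have length $2L_k$, and begin with $u_0\gamma_k$ and $u_2\gamma_k$ respectively. Their first edges are not in $F$.

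By (3.3), the segments $[p,ap]$, $[p,bp]$, $[p,cp]$ and $[p,bcp]$ are fixed by $C(J_0)$, $C(J_1)$, $C(J_2)$ and $C(J_1\cup J_2)$ respectively. By Lemma 4(2), a common first edge of $[p,bp]$ and $[p,cp]$ would lie in $F$. The same holds for $[p,ap]$ and $[p,bcp]$. So there is no such edge, and
$$[p,wp]=[p,ap]\cup a[p,bp]\cup ab[p,cp] \tag{3.6}$$
without backtracking. This geodesic has length at least $4L_k$ and begins with $u_0\gamma_k$. Also, $[p,w^{-1}p]$ begins with $u_2\gamma_k$.

**Step 3: for all large $k$,**
$$p_{k+1}=p_k,\qquad\gamma_{k+1}=[p_k,wp_k]\cup w\gamma_{k-1}\ \text{ without backtracking},\qquad L_{k+1}\ge4L_k. \tag{3.7}$$

Call $k$ *settled* if $C(J_0)$ fixes the first edge of $\gamma_k$. Let $p=p_k$ and $\tau=[p,q_{k-1}]=[p,p_{k-1}]\cup\gamma_{k-1}$. The path $[p,wp]\cup w\tau$ joins $F$ to $F_{k+1}$.

*Suppose $k-1$ is settled or $p_{k-1}\ne p$.* Then $C(J_0)$ fixes the first edge of $\tau$. By Lemma 4(2), this is not the first edge of $u_2\gamma_k$. So the path does not backtrack. It meets $F$ and $F_{k+1}$ only at its endpoints, and is therefore $\gamma_{k+1}$. Thus $p_{k+1}=p_k$, the index $k+1$ is settled, and $L_{k+1}\ge4L_k$.

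*Suppose $p_{k-1}=p$ and $L_{k-1}\le L_k$.* Then $\tau$ has length at most $L_k$, so after tightening, the path still begins with $u_0\gamma_k$. The nondegenerate bridge $\gamma_{k+1}$ is an initial segment of the tightened path. So again $k+1$ is settled.

Hence $L_{k-1}\le L_k$ always implies that $k+1$ is settled. This inequality holds for some $k$, because the $L_k$ are nonnegative integer combinations of finitely many edge lengths and cannot decrease forever. If $j$ is settled, the first case shows that $j+2$ is settled and $L_{j+1}\le L_{j+2}$, so $j+3$ is settled too. Thus all large indices are settled, and the first case gives (3.7).

From now on $k$ is large, and $p$ is the common value of the $p_k$. Note that $\lambda\ge4$ by (3.5) and (3.7).

**Step 4: two recurrences.**

Let $r_k(n)$ be the length of the initial segment of $\gamma_k$ fixed by $g_n$. We claim that $r_{k+1}(n)<L_{k+1}$ for every $n$.

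Otherwise $g_n$ fixes $[p,wp]$. So does $C(J_0\cup J_1\cup J_2)$, and hence so does its $g_n$-conjugate $C(J_0\cup J_1\cup J_3)$. The latter group commutes with $ab$, so by (3.6) it fixes $[p,cp]$. Together with $C(J_2)$ it generates $W$. Then $[p,cp]\subset F$, a contradiction.

Thus for large $k$ we have $r_k(n)<L_k$ for all $n$. It follows that $[p,tgtp]=t[tp,gtp]$ has length $4L_k-2r_k(0)$ and begins with $\gamma_k$. So $[p,bp]$ has the same length and begins with $u_1\gamma_k$. By (3.6) and (3.7),
$$L_{k+1}=8L_k+L_{k-1}-2r_k(0). \tag{3.8}$$

Next write $g_n=hs$ as in (3.2). The element $s\in C(J_0\cup J_1)$ fixes $[p,abp]$, so $g_n$ acts on this segment as $h$ does.

* If $\xi_n=0$, then $h$ fixes exactly an initial length $r_k(n+1)$ of $u_0\gamma_k$.
* If $\xi_n=1$, then $h\in C(J_0)$ commutes with $a$. It fixes $[p,ap]$, and then exactly an initial length $r_k(n+1)$ of $au_1\gamma_k$.

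Therefore
$$r_{k+1}(n)=2\xi_nL_k+r_k(n+1). \tag{3.9}$$

**Step 5: the growth rate.**

Since $\lambda>1$, some geodesic $f^m(e)$ contains two distinct, coherently oriented edges $e'$ and $he'$, with $h\in G$. Let $\delta>0$ be the distance between their initial points. The train track property makes $f^k$ a homothety on this geodesic. So $\Phi^k(h)$ has translation length $\lambda^k\delta$.

Write $h$ as a product of $N$ elements of $W\cup W_0\cup W_1$. Then $\Phi^k(h)$ is a product of $N$ elements, each moving $p$ by at most $2L_{k+1}$. Hence $\lambda^k\delta\le2NL_{k+1}$. Together with (3.5), this shows that $L_k/\lambda^k$ lies between two positive constants.

Choose $K$ so that (3.8) and (3.9) hold for all $k\ge K$, and put $\Lambda(z)=\sum_{k\ge K}L_kz^k$. This series converges for $|z|<1/\lambda$ and tends to infinity as $z\uparrow1/\lambda$. Iterating (3.9) gives
$$r_k(0)=2\sum_{j=0}^{k-K-1}\xi_jL_{k-1-j}+r_K(k-K).$$
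By (3.8), for $k>K$ the coefficient of $z^{k+1}$ in $P_\xi(z)\Lambda(z)$ is therefore $-2r_K(k-K)$. Its absolute value is at most $2L_K$. So $P_\xi(z)\Lambda(z)$ stays bounded as $z\uparrow1/\lambda$, which forces $P_\xi(1/\lambda)=0$.

This proves (3.1), and hence Theorem B. ∎

As Theorem A requires, (H) fails in this example: $\Phi(C)=C$ is a proper subgroup of $u_0Cu_0^{-1}=C(u_0I)$. Lemmas 2 and 3 still apply, so the descent runs forever and the number of edge orbits is unbounded. This is the failure of termination that Lyman suspected in [L2].
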